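\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ff}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\oX}{\overline X}
\newcommand{\oZ}{\overline Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Fault-Tolerant Targeted Clifford Gates of Optimal Depth\\ for Hypergraph Product Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

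\begin{abstract}
We construct fault-tolerant circuits of depth $O(\log n)$ for targeted logical Phase, Hadamard, CNOT, and CZ gates on every $[[n,k,d]]$ LDPC hypergraph product code with constituent codes of length $O(\sqrt n)$. The circuits need no ancillas, the code obtained after each layer is LDPC with distance $\Omega(d)$, and at most five intermediate syndrome measurements give fault distance $\Omega(d)$. With $O(n)$ ancillas, both bounds improve to $d$. We also show that the order of the depth is optimal: on some constant-rate codes in this family, every unitary circuit for a targeted non-Pauli gate has depth at least $(\frac12-\epsilon)\log_2 n$, even with unlimited ancillas.
\end{abstract}

\section{Introduction}
Quantum low-density parity-check (qLDPC) codes store many logical qubits in one block and allow fault-tolerant computation with constant space overhead \cite{Gottesman}. Among the simplest are the hypergraph product (HGP) codes \cite{TZ}, which reach dimension $k=\Theta(n)$ and distance $d=\Theta(\sqrt n)$. To compute with such a block one needs \emph{targeted} gates, which act on one or two chosen logical qubits and leave the others alone. This paper is about realizing targeted Clifford gates by unitary circuits that are both shallow and fault-tolerant.

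Our starting point is the work of Patra and Barg \cite{PB}. For all logical qubits of an arbitrary HGP code, they gave ancilla-free circuits for the Phase, Hadamard, CNOT, and CZ gates, with support and depth $\Theta(\sqrt n)$. These circuits are not fault-tolerant. The authors suggested measuring syndromes between the layers, and identified the obstacle: nothing controls the check weights or the distances of the codes that the circuit passes through. The depth alone is easily reduced to $O(\log n)$ by collecting parities along binary trees (see, e.g., \cite{LuLiu}), but one fault at the root of a tree is a logical error.

Several other approaches do achieve fault tolerance. Quintavalle, Webster, and Vasmer \cite{QWV} obtained targeted entangling gates on a class of HGP codes by the round-robin method of \cite{YTC}, which uses $\Omega(d)$ transversal pieces separated by error correction. Sahay and Jones \cite{SJ} recently reduced round-robin circuits to constant depth for certain translation-invariant codes, including some HGP codes. Their method needs many disjoint representatives of a logical operator, and their families have bounded $k$. Other schemes rely on code deformation \cite{KP}, on auxiliary code blocks \cite{Xu}, or on code surgery, which measures logical operators through an attached system of additional qubits \cite{CKBB,WY,Yuan,Chang}. The closest to our construction is the toric code adapter of Swaroop, Jochym-O'Connor, and Yoder \cite{SJY}. It merges a qLDPC code with a toric code on $O(d^2)$ additional qubits and performs a CNOT by a Dehn twist.

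Known impossibility results do not determine the depth of a targeted Clifford gate. They concern special circuits such as single-qubit layers and permutations \cite{GJ}, gates outside the Clifford group \cite{JKY,Fu}, or the hardest element of the whole logical Clifford group \cite{TCT}. Lu and Liu \cite{LuLiu} proved that continuous families of logical gates need depth $2\lceil\log_2d\rceil-1$. They also constructed codes on which all shallow logical circuits are Pauli operators, but those codes are not LDPC.

In this work we obtain logarithmic depth and fault tolerance together, with no ancillas, and we prove a matching lower bound.
\begin{itemize}
\item On every LDPC HGP code with constituent codes of length $O(\sqrt n)$, each of the four targeted gates has an ancilla-free Clifford circuit of depth $O(\log n)$. Every intermediate code is LDPC and has distance $\Omega(d)$. The fault distance is $\Omega(d)$, using one intermediate syndrome measurement for the Phase gate and five for the others. With $O(n)$ ancillas, no distance is lost at all (Theorem~\ref{thm:main}).
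\item There are LDPC HGP codes with $k=\Theta(n)$ and $d=\Theta(\sqrt n)$ on which \emph{every} targeted non-Pauli gate needs depth $(\frac12-\epsilon)\log_2n$. This holds for arbitrary two-qubit gates, any number of ancillas, and free qubit permutations (Theorem~\ref{thm:log}).
\item On \emph{every} HGP code built from good classical codes of comparable lengths, almost all targets in the left sector admit no non-Pauli gate of constant depth (Theorem~\ref{thm:loglog}). Thus the constant depth of \cite{SJ} cannot be extended to these codes.
\end{itemize}

The circuits grow a surface code patch out of the support of a logical operator, apply one layer of gates to the patch, and retract it. Several ingredients are known. The enlarged code is an open-ended version of the layered ancilla systems used in surgery \cite{CKBB,ZL,WY,SJY}. The patch is doubled as in entanglement renormalization \cite{AV,ZLB}, and the middle layer is the fold-transversal Phase gate \cite{Moussa,BB}. Our contribution is a unitary growth procedure of logarithmic depth that keeps the checks sparse, loses no distance, and needs no error correction while it runs, together with a way to fit it inside the code block. The lower bound connects shallow targeted gates to local decodability of the classical codes.

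Section~\ref{sec:prelim} fixes notation and the fault model. Section~\ref{sec:general} builds the circuits for general qLDPC codes. Section~\ref{sec:hgp} specializes them to HGP codes and proves the lower bounds. Section~\ref{sec:conclusion} discusses the costs that remain, and the appendix constructs the classical codes needed for Theorem~\ref{thm:log}.

\section{Preliminaries}\label{sec:prelim}
We write $[a:b]=\{a,\dots,b\}$, denote the Hamming weight by $|x|$ and the unit vectors by $e_i$, and identify a binary vector with its support. Logarithms are to base 2.

\subsection{Stabilizer Codes}
A stabilizer code $\cQ$ is given by a list of non-identity generators of its stabilizer group, called \emph{checks}. It is \emph{$\Delta$-sparse} if each check acts on at most $\Delta$ qubits and each qubit lies in at most $\Delta$ checks. A family is LDPC if it is $\Delta$-sparse for a fixed $\Delta$. The distance is the least weight of a Pauli operator that commutes with all checks and is not proportional to a stabilizer.

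For a Hermitian Pauli operator $P$ define the Clifford unitary
$$
R(P)=\tfrac12(I+P)+\tfrac i2(I-P).
$$
If $P$ commutes with all checks, then $R(P)$ preserves $\cQ$, and its action on $\cQ$ does not change when $P$ is multiplied by a stabilizer.

\subsection{Clifford Circuits and Faults}\label{sec:faults}
A \emph{layer} is a set of one- and two-qubit gates with disjoint supports. The \emph{depth} $\delta(\sfC)$ of a circuit $\sfC$ is its number of layers. As in \cite{PB}, any two qubits may interact. Ancillas, if present, start and end in $\ket0$. The \emph{intermediate codes} of a Clifford circuit are the images of $\cQ\otimes\ket{0\dots0}$ after each layer. We often use the following light-cone bound:
\begin{equation}\label{eq:cone}
\parbox{0.85\linewidth}{a Clifford circuit of depth $D$ maps a $\Delta$-sparse code of distance $d$ to a $2^D\Delta$-sparse code of distance at least $2^{-D}d$.}
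\end{equation}

A \emph{syndrome measurement} measures all checks of an intermediate code. Without faults it has no effect. Qubits used only to read out checks are needed in any quantum memory, and we do not count them as ancillas.

\begin{definition}
A \emph{fault} is a Pauli operator on the support of a gate, applied just after it, or a single-qubit Pauli operator applied before or after any layer or measurement. A set of faults is \emph{undetected} if all intermediate syndromes and the syndrome of the output are trivial. The \emph{fault distance} is at least $f$ if every undetected set of fewer than $f$ faults leaves the output state unchanged up to a global phase.
\end{definition}

Fault distance $f$ means that any $\lfloor (f-1)/2\rfloor$ faults can be corrected from the syndromes. Indeed, two such sets with equal syndromes together form an undetected set, so their output errors differ by a stabilizer.

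\begin{remark}\label{rem:noisy}
Noisy measurements are handled by repetition. Count a flipped outcome as a fault, and repeat each intermediate measurement $f$ times. With fewer than $f$ faults, some repetition has no flipped outcome and serves as an ideal measurement, so the fault distance is still at least $f$. If sparse checks are read out by a faulty circuit of constant depth, each fault there amounts to $O(1)$ qubit errors and flipped outcomes, which costs a constant factor.
\end{remark}

\subsection{Hypergraph Product Codes}
Let $C_a=\ker H_a$ and $C_b=\ker H_b$ be $[n_a,k_a,d_a]$ and $[n_b,k_b,d_b]$ codes, where $H_a\in\ff_2^{m_a\times n_a}$ and $H_b\in\ff_2^{m_b\times n_b}$. The HGP code $\cQ(C_a,C_b)$ has $X$ and $Z$ checks given by the rows of
\begin{equation}\label{eq:hgp}
H_X=[H_a\otimes I_{n_b}\,|\,I_{m_a}\otimes H_b^\intercal],\qquad
H_Z=[I_{n_a}\otimes H_b\,|\,H_a^\intercal\otimes I_{m_b}].
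\end{equation}
Its $n=n_an_b+m_am_b$ qubits form an $n_a\times n_b$ grid, the left sector, and an $m_a\times m_b$ grid, the right sector. If $H_a$ and $H_b$ have full row rank, then $k=k_ak_b$ and $d=\min(d_a,d_b)$ \cite{TZ}.

\section{Constructing fault-tolerant circuits for qLDPC codes}\label{sec:general}
Throughout this section, $\cQ$ is a $\Delta$-sparse $[[n,k,d]]$ stabilizer code, not necessarily CSS, and $P$ is a nontrivial Hermitian logical Pauli operator of weight $w$. Our aim is to implement $R(P)$. We call the qubits of $\cQ$ \emph{data qubits}.

After one layer of single-qubit Clifford gates we may assume that $P=\prod_{v\in V}Z_v$. Let $W=2^m$ be the power of two with $2w\le W<4w$, and label the qubits of $V$ by the \emph{even} numbers $0,2,\dots,2w-2$ in $[0:W-1]$. The odd labels will be needed to retain the full distance.

A check $g$ commutes with $P$, so it acts as $X$ or $Y$ on an even number of qubits of $V$. Split these qubits arbitrarily into pairs, the \emph{pairs of $g$}. The pairs of all checks form a graph $G$ on $[0:W-1]$ of maximum degree at most $\Delta$.

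\subsection{From the check graph to a path}
A surface code can be attached directly to $V$ if $G$ resembles a path, but $G$ may be an expander. We therefore interpolate between the two. For graphs on the same vertex set, write $\Gamma\prec\Gamma'$ if the ends of every edge of $\Gamma$ are joined by a path of length at most two in $\Gamma'$.

\begin{lemma}\label{lem:benes}
There are graphs on $[0:W-1]$ of maximum degree at most $8\Delta+4$ such that
$$
G\prec\Gamma_m\prec\Gamma_{m-1}\prec\dots\prec\Gamma_0,
$$
where $\Gamma_0$ is the path $0,1,\dots,W-1$, and every $\Gamma_j$ contains $\Gamma_0$.
\end{lemma}

The proof uses Bene\v s's routing argument \cite{Benes}. Related interpolations appear in \cite{RT} and, for surgery, in \cite{Yuan}.

\begin{proof}
Let $\pi$ be a permutation of $[0:W-1]$. We define permutations $\alpha_j,\beta_j$ for $j\in[0:m]$, starting with $\alpha_0=\mathrm{id}$ and $\beta_0=\pi$, so that $\alpha_j(x)\equiv\beta_j(x)\pmod{2^j}$ for all $x$.

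Given $\alpha_j,\beta_j$ with $j<m$, match $x$ with $x'$ if $\alpha_j(x)$ and $\alpha_j(x')$ differ only in the binary digit of value $2^j$. Define a second perfect matching from $\beta_j$ in the same way. A union of two perfect matchings is bipartite, so it has a proper coloring by $0$ and $1$. Obtain $\alpha_{j+1}(x)$ and $\beta_{j+1}(x)$ by replacing that digit of $\alpha_j(x)$ and $\beta_j(x)$ with the color of $x$. The new maps are permutations, they agree modulo $2^{j+1}$, and each value has moved by $0$ or $\pm2^j$. At the end $\alpha_m=\beta_m$.

Now split the edges of $G$ greedily into at most $2\Delta$ matchings, and regard each as an involution $\pi$. Let $\Gamma_j$ be the simple graph with edges
$$
\{x,x+1\},\qquad \{x,x+2^j\},\qquad \{x,\alpha_j(x)\},\qquad \{\pi(x),\beta_j(x)\},
$$
for all $x$ and all these $\pi$, omitting loops and pairs that leave $[0:W-1]$. Its degree is at most $4+4\cdot2\Delta$, and $\Gamma_0$ is the path. Edges of $\Gamma_{j+1}$ of the first kind belong to $\Gamma_j$. The ends of the other three kinds are joined in $\Gamma_j$ through $x+2^j$, $\alpha_j(x)$, and $\beta_j(x)$, respectively. Finally, $x$ and $\pi(x)$ are joined in $\Gamma_m$ through $\alpha_m(x)=\beta_m(x)$.
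\end{proof}

\subsection{Stack codes}
Let $G_1,\dots,G_L$ be graphs on $[0:W-1]$. For each $s\in[1:L]$ introduce a \emph{slice} of ancillas, with a \emph{vertex qubit} $y_{s,v}$ for each vertex and an \emph{edge qubit} $\phi_{s,e}$ for each edge of $G_s$. We use the same symbols for their values in the computational basis. Let $\partial\phi_s\in\ff_2^W$ be the set of vertices of odd degree in the edge set $\phi_s$. For $x\in\ff_2^n$, let $y_0\in\ff_2^W$ equal $x$ on $V$ and zero elsewhere. Up to normalization, define an isometry by
\begin{equation}\label{eq:stack}
\ket x\longmapsto\ket x\sum_{\phi_1,\dots,\phi_L}\ket{\phi_1,y_1,\dots,\phi_L,y_L},
\qquad\text{where } y_s=y_{s-1}+\partial\phi_s .
\end{equation}
The image of $\cQ$ is the \emph{stack code} $\cQ[G_1,\dots,G_L]$. Since $|\partial\phi_s|$ is even, every $y_s$ has the same parity as $y_0$.

\begin{proposition}\label{prop:sparse}
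If $G\prec G_1\prec\dots\prec G_L$ and all $G_s$ have degree at most $8\Delta+4$, then $\cQ[G_1,\dots,G_L]$ is a $(16\Delta+11)$-sparse stabilizer code.
\end{proposition}
\begin{proof}
For each edge $e$ of $G_s$ with $s<L$, fix a path $\gamma(e)$ of length at most two in $G_{s+1}$ joining its ends. For $s=L$ put $\gamma(e)=\emptyset$. For a check $g$ of $\cQ$, let $\gamma(g)$ be the sum modulo 2 of such paths in $G_1$, one for each pair of $g$. Consider the operators
\begin{gather}
Z(y_{s-1,v})\,Z(y_{s,v})\prod_{e\ni v}Z(\phi_{s,e}),\label{eq:c1}\\
X(\phi_{s,e})\prod_{v\in e}X(y_{s,v})\prod_{e'\in\gamma(e)}X(\phi_{s+1,e'}),\label{eq:c2}\\
g\prod_{e\in\gamma(g)}X(\phi_{1,e}),\label{eq:c3}
\end{gather}
where $Z(y_{0,v})$ means $Z_v$ for $v\in V$ and the identity otherwise.

A state is fixed by all of \eqref{eq:c1} exactly when it is supported on strings with $y_s=y_{s-1}+\partial\phi_s$. Such strings are parametrized by $(x,\phi)$, and \eqref{eq:c2} and \eqref{eq:c3} preserve their span. In this parametrization \eqref{eq:c2} adds $e+\gamma(e)$ to $\phi$. These vectors form a triangular basis of the space of all $\phi$. Hence the states fixed by \eqref{eq:c1} and \eqref{eq:c2} are those whose amplitudes do not depend on $\phi$, that is, the image of \eqref{eq:stack}. On this image \eqref{eq:c3} acts as $g$ acts on the input. So the listed operators generate the stabilizer group of the stack code.

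Their weights are at most $8\Delta+6$, $5$, and $2\Delta$. A data qubit lies in at most $\Delta+1$ of them, and a vertex qubit in at most $8\Delta+6$. An edge qubit lies in two checks \eqref{eq:c1}, in its own check \eqref{eq:c2}, and in the checks whose paths use it. A path of length at most two shares an end with each of its edges, so there are at most $2(8\Delta+4)$ checks of the last kind.
\end{proof}

Our target is the code
$$
\cQ^*=\cQ[\Gamma_m,\dots,\Gamma_1,\underbrace{\Gamma_0,\dots,\Gamma_0}_{W}].
$$
Its first $m\ge1$ slices form the \emph{adapter}, and its last $W$ slices form the \emph{patch}. The number of ancillas is at most $2W^2+(4\Delta+3)Wm$.

We reach $\cQ^*$ by two operations. In both, fresh edge qubits are in $\ket+$ and fresh vertex qubits are in $\ket0$.

\smallskip\noindent\textbf{Appending a slice.} Add $y_L+\partial\phi_{L+1}$ to $y_{L+1}$ by CNOT gates. These gates commute and form a bipartite graph of degree at most $8\Delta+5$. By K\"onig's edge-coloring theorem they fit into $8\Delta+5$ layers.

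\smallskip\noindent\textbf{Doubling a path slice.} Let $(\phi,y)$ be a slice with graph $\Gamma_0$, and let $y^-$ be the vertex register preceding it. Insert a fresh slice $(\phi',y')$ between them and perform
$$
y'\leftarrow y'+y^-+\partial\phi',\qquad \phi\leftarrow\phi+\phi'.
$$
Afterwards $y'=y^-+\partial\phi'$ and $y=y'+\partial\phi$, and $(\phi',\phi)$ ranges uniformly over all values. The state is thus again of the form \eqref{eq:stack}. Three layers of CNOT gates suffice, and all path slices can be doubled simultaneously.

\subsection{The folding layer}
Number the slices of the patch by $j\in[0:W-1]$. Arrange their vertex qubits in a $W\times W$ array $\mathsf Y$, with $\mathsf Y_{j,v}$ at vertex $v$ of slice $j$. For $j,e\in[1:W-1]$, let $\Phi_{j,e}$ be the qubit on the edge $\{e-1,e\}$ of slice $j$. Define a single layer of gates by
$$
\sfF=\prod_jS(\mathsf Y_{j,j})\prod_{j<v}CZ(\mathsf Y_{j,v},\mathsf Y_{v,j})\ \prod_jS^\dagger(\Phi_{j,j})\prod_{j<e}CZ(\Phi_{j,e},\Phi_{e,j}).
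$$
This is the Phase gate of the folded surface code \cite{Moussa,BB}. We verify that it works, including all signs, when the patch is attached to $\cQ$.

\begin{proposition}\label{prop:fold}
On the image of the isometry \eqref{eq:stack} that defines $\cQ^*$, the layer $\sfF$ acts as $R(P)$ acts on the input.
\end{proposition}
\begin{proof}
Take a string that occurs in \eqref{eq:stack}, and let $p\in\{0,1\}$ be the parity of $y_0$. The layer $\sfF$ multiplies it by $i^q$, where $q=\tr\mathsf Y^2-\tr\Phi^2$. We must show that $q\equiv p\pmod4$. For integer matrices, $\tr(A+2B)^2\equiv\tr A^2\pmod4$, so $q$ may be computed from any integer lifts of $\mathsf Y$ and $\Phi$.

Let $J$ be the $(W-1)\times W$ matrix with rows $e_j-e_{j-1}$, and let $\mathbf1$ be the all-ones column, so that $J\mathbf1=0$. The relations between consecutive slices read $J\mathsf Y\equiv\Phi J\pmod2$. Every row of $\mathsf Y$ has parity $p$, and modulo 2 the rows of $J$ are a basis of the even-weight vectors. Hence for some integer matrix $\Lambda$,
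$$
\mathsf Y\equiv p\,\mathbf1e_0+\Lambda J,\qquad \Phi\equiv J\Lambda\pmod2,
$$
where $e_0$ is a row vector. The second relation follows from $\Phi J\equiv J\Lambda J$. Taking the right-hand sides as lifts gives
$$
q\equiv p^2+2p\,e_0\Lambda J\mathbf1+\tr(\Lambda J)^2-\tr(J\Lambda)^2=p\pmod 4.\qedhere
$$
\end{proof}

\subsection{The circuit and its fault distance}
Algorithm~\ref{alg:main} assembles these parts. We write $\sfE$ for the CNOT circuit formed by its steps 2 and 3.

\begin{algorithm}[h]
\caption{Circuit for the logical rotation $R(P)$}\label{alg:main}
\textbf{Input:} the checks of $\cQ$ and the operator $P$
\begin{algorithmic}[1]
\State \textbf{Basis layer.} Map $P$ to $\prod_{v\in V}Z_v$ and apply Hadamard to all edge qubits.
\State \textbf{Appending.} Append slices with graphs $\Gamma_m,\dots,\Gamma_1,\Gamma_0$, one after another.
\State \textbf{Doubling.} Repeat $m$ times: double all slices of the patch.
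\State Measure the checks \eqref{eq:c1}--\eqref{eq:c3} of $\cQ^*$.
\State \textbf{Folding layer.} Apply $\sfF$.
\State Undo steps 3, 2, and 1, layer by layer.
\end{algorithmic}
\end{algorithm}

A single fault in $\sfE$ can spread to more than $W$ qubits, so a light-cone bound says nothing here. Instead we move all faults back to the start of $\sfE$ and count only the data qubits they reach.

\begin{lemma}\label{lem:pull}
Consider $f<d$ faults, each of which is a fault of $\sfE$ or a Pauli operator on two qubits of the patch applied after $\sfE$. Move them to the start of $\sfE$ by conjugation, and let $F$ be their product. If $F$ commutes with the stabilizer group at that time, then $F$ is proportional to a stabilizer.
\end{lemma}
\begin{proof}
At the start of $\sfE$, the stabilizer group is generated by the checks of $\cQ$, by $Z$ on each vertex qubit, and by $X$ on each edge qubit. The ancilla part of $F$ is therefore a stabilizer, and the data part commutes with the checks of $\cQ$. It is enough to show that the data part has weight at most $f$.

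Let \emph{lane} $v$ consist of the qubits $y_{s,v}$ of all slices, together with data qubit $v$ if $v\in V$. Every gate of $\sfE$ is a CNOT of one of three kinds:
\begin{enumerate}
\item[(i)] within a lane, with an ancilla as the target;
\item[(ii)] from an edge qubit to the vertex qubit at one of its ends;
\item[(iii)] between two edge qubits of the patch.
\end{enumerate}
For $v\in V$, let $\eta_v$ be the qubit on the edge $\{v,v+1\}$ of the first slice, and put
$$
A_v=\text{lane }v,\qquad A'_v=\{\text{data qubit }v,\ \eta_v,\ y_{1,v}\}\cup\text{lane }(v+1).
$$
For a data qubit $v\notin V$ put $A_v=A_v'=\{v\}$. The labels in $V$ are even, so sets belonging to different data qubits are disjoint.

\emph{Each fault meets at most two of these sets.} A single qubit, or the support of a gate of kind (i) or (ii), meets the sets of at most one data qubit. A gate of kind (iii) meets none. Each qubit of the patch lies in at most one set, because the first slice is not in the patch. This covers the faults on two patch qubits.

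\emph{If $F$ acts on data qubit $v$, then both $A_v$ and $A'_v$ are met by faults.} This is clear for $v\notin V$, as $\sfE$ does not touch such qubits. Let $v\in V$. If $F$ anticommutes with a Pauli operator $O$, then some fault anticommutes with $O$ evolved to the time of that fault, and hence meets its support.

Data qubits are never targets, so $Z_v$ evolves to itself. This settles the case in which $F$ anticommutes with $Z_v$. Otherwise $F$ anticommutes with $X_v$. Since $F$ commutes with the stabilizer $X(\eta_v)$, it also anticommutes with $X_vX(\eta_v)$. An $X$ operator spreads from control to target, so $X_v$ stays inside $A_v$. While the first slice is appended, $X_vX(\eta_v)$ can spread only to $y_{1,v}$ and $y_{1,v+1}$. When that slice is complete, the two contributions to $y_{1,v}$ have cancelled, leaving $X_vX(\eta_v)X(y_{1,v+1})$. From then on it spreads only along lane $v+1$. It thus stays inside $A'_v$.

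Together, the two claims show that twice the weight of the data part is at most $2f$.
\end{proof}

\begin{theorem}\label{thm:ancilla}
Algorithm~\ref{alg:main} implements $R(P)$ in depth $O(\Delta\log W)$ with at most $2W^2+(4\Delta+3)W\log W$ ancillas, where $W<4w$. Moreover:
\begin{enumerate}
\item[(a)] every intermediate code is $\Delta'$-sparse, where $\Delta'$ depends only on $\Delta$;
\item[(b)] every intermediate code has distance at least $d$;
\item[(c)] with the single syndrome measurement of step 4, the fault distance is at least $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
The circuit $\sfE$ realizes the isometry that defines $\cQ^*$, so correctness follows from Proposition~\ref{prop:fold}. The total depth is $2\delta(\sfE)+3$, and $\delta(\sfE)\le(m+1)(8\Delta+5)+3m$. The basis layer changes no supports and can be ignored below. Since $\sfF$ preserves $\cQ^*$, the second half of the circuit passes through the same codes as the first.

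(a) Each intermediate code is at most $8\Delta+5$ layers away from a stack code tensored with single-qubit states. Apply Proposition~\ref{prop:sparse} and \eqref{eq:cone}.

(b) A Pauli operator of weight $f<d$, at any time during $\sfE$, is a set of $f$ faults. If it commutes with the stabilizer group at that time, it is proportional to a stabilizer by Lemma~\ref{lem:pull}.

(c) Take an undetected set of fewer than $d$ faults. Those before step 4 produce a trivial syndrome, so by Lemma~\ref{lem:pull} they have no effect. Move the faults between steps 4 and 5 past $\sfF$. Each of them, and each fault of $\sfF$, then acts on one qubit or on two qubits of the patch. A fault of $\sfE^{-1}$ corresponds to a fault at the mirror position in $\sfE$, and moving it to the end of $\sfE^{-1}$ is the same as moving it to the start of $\sfE$. The output error is therefore an operator $F$ as in Lemma~\ref{lem:pull}. Its syndrome is trivial, so it has no effect either.
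\end{proof}

\begin{remark}
Step 4 cannot be omitted. Without it, a single-qubit Pauli operator that anticommutes with $P$, applied at the input and again at the output, causes the undetected error $P$.
\end{remark}

\subsection{Removing the ancillas}
An LDPC code already contains a linear number of qubits that can be freed in constant depth. We free them by contracting checks to single qubits, as is done for syndrome extraction in \cite{MBG}. We then shorten $P$ by a constant factor, so that the patch fits.

\begin{theorem}\label{thm:free}
For all $\Delta,\kappa$ there are constants $c>0$ and $\Delta''$ such that the following holds for all large $n$. If $d\ge2$ and $w\le\kappa\sqrt n$, then $R(P)$ is implemented on $\cQ$ by an ancilla-free Clifford circuit of depth $O(\log n)$. All its intermediate codes are $\Delta''$-sparse and have distance at least $cd$. With one intermediate syndrome measurement, its fault distance is at least $cd$.
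\end{theorem}
\begin{proof}
Choose a maximal family of checks with pairwise disjoint supports, and let $r$ be its size. Every check meets a chosen one, and each chosen check meets at most $\Delta^2$ checks. Since $d\ge2$, every qubit lies in a check. Hence $r\ge n/\Delta^3$.

On the support of each chosen check, apply single-qubit gates and a binary tree of CNOT gates that map the check to $+Z$ on one qubit. The code becomes a tensor product with $\ket0^{\otimes r}$. The other checks and $P$ now act on these $r$ qubits only by $I$ or $Z$, and we delete those factors by multiplying by stabilizers. The weight of $P$ is then at most $\Delta w$.

Next put $\rho=\lceil8\kappa\Delta^{5/2}\rceil$ and divide the support of $P$ into blocks of size $\rho$, the last possibly smaller. In the same way, map the factor of $P$ on each block to a single qubit.

Call the whole circuit so far $\sfB$. Its depth is at most the constant $D_0=2+\lceil\log\Delta\rceil+\lceil\log\rho\rceil$. It maps $\cQ$ to $\cQ'\otimes\ket0^{\otimes r}$, where by \eqref{eq:cone} the code $\cQ'$ is $2^{D_0}\Delta$-sparse and has distance $d'\ge2^{-D_0}d$. Modulo stabilizers, it maps $P$ to an operator $P'$ of weight $w'\le\Delta\kappa\sqrt n/\rho+1$. For $\cQ'$ and $P'$, Theorem~\ref{thm:ancilla} needs at most
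$$
32w'^2+O(\sqrt n\log n)\le\frac n{2\Delta^3}+O(\sqrt n\log n)\le r
$$
ancillas when $n$ is large. Apply $\sfB$, then Algorithm~\ref{alg:main} with the freed qubits as its ancillas, then $\sfB^{-1}$. Freed qubits that are not needed are regarded as part of $\cQ'$, with checks of weight one.

The claims on depth and intermediate codes follow from Theorem~\ref{thm:ancilla} and \eqref{eq:cone}. Move each fault of $\sfB$ forward to the input of Algorithm~\ref{alg:main}, and each fault of $\sfB^{-1}$ back to its output. Each becomes at most $2^{D_0}$ single-qubit faults. The fault distance is thus at least $2^{-D_0}d'$, and we may take $c=4^{-D_0}$.
\end{proof}

\section{Logical Gates for HGP Codes}\label{sec:hgp}
\emph{Conventions.} Asymptotic statements refer to a sequence of HGP codes with $n\to\infty$, $d\ge2$, and $n_a,n_b,m_a,m_b=O(\sqrt n)$. We call the constituent codes \emph{good} if in addition $k_a,k_b,d_a,d_b=\Theta(\sqrt n)$. This is the regime in which \cite{PB} states its bounds. Our circuits do not need goodness.

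\subsection{Logical Paulis}
We use the basis of \cite[Theorem 1 and Lemma 1]{QWV}, as does \cite{PB}. Choose a basis $\{a_i\}$ of $C_a$ indexed by a set of \emph{pivot} coordinates, with $a_i(i')=\delta_{ii'}$ for all pivots $i,i'$. Choose bases $\{b_h\}$, $\{\tilde a_j\}$, $\{\tilde b_l\}$ of $C_b$, $\ker H_a^\intercal$, $\ker H_b^\intercal$ in the same way. Then the operators
\begin{equation}\label{eq:basis}
\begin{aligned}
\oX_{i,h,L}&=X(e_i\otimes b_h\,|\,0),&\qquad \oZ_{i,h,L}&=Z(a_i\otimes e_h\,|\,0),\\
\oX_{j,l,R}&=X(0\,|\,\tilde a_j\otimes e_l),& \oZ_{j,l,R}&=Z(0\,|\,e_j\otimes\tilde b_l),
\end{aligned}
\end{equation}
indexed by pivots, form a symplectic basis of the logical Pauli operators. Each has weight $O(\sqrt n)$.

\subsection{Logical Clifford operations}
\begin{theorem}\label{thm:main}
Consider an LDPC family of HGP codes. Let $g$ be a logical Phase or Hadamard gate on any logical qubit, or a logical CNOT or CZ gate on any two logical qubits, in the same sector or in different sectors. For large $n$:
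\begin{enumerate}
\item[(a)] $g$ has an ancilla-free Clifford circuit of depth $O(\log n)$ and fault distance $\Omega(d)$, all of whose intermediate codes are LDPC with distance $\Omega(d)$;
\item[(b)] $g$ has a Clifford circuit with $O(n)$ ancillas, depth $O(\log n)$, and fault distance at least $d$, all of whose intermediate codes are LDPC with distance at least $d$.
\end{enumerate}
The Phase gate uses one intermediate syndrome measurement, and the other gates use five. The same holds, with $O(1)$ measurements, for every Clifford gate on a bounded number of logical qubits.
\end{theorem}
\begin{proof}
Up to global phases,
\begin{align*}
\overline S&=R(\oZ),&
\overline{CZ}_{1,2}&=R(\oZ_1)R(\oZ_2)R(-\oZ_1\oZ_2),\\
\overline H&=R(\oZ)R(\oX)R(\oZ),&
\overline{CNOT}_{1\to2}&=R(\oZ_1)R(\oX_2)R(-\oZ_1\oX_2).
\end{align*}
The formula for $\overline H$ follows from $(SH)^3\propto I$. The two-qubit formulas follow from $R(-P)\propto R(P)^\dagger$ and the identity $x_1+x_2-(x_1\oplus x_2)=2x_1x_2$ for bits.

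By \eqref{eq:basis}, each Pauli operator above has weight $O(\sqrt n)$. Implement each factor by Theorem~\ref{thm:free} for (a), or by Theorem~\ref{thm:ancilla} for (b). Between consecutive factors measure the checks of $\cQ$, and $Z$ on any ancillas. If a set of faults is undetected and smaller than the fault distance of each factor, then the faults in the first factor are undetected for that factor and have no effect. The same then applies to the next factor, and so on. A product of $\ell$ factors uses $2\ell-1$ measurements. The last claim holds because $S$, $H$, and CNOT generate the Clifford group.
\end{proof}

\subsection{Lower bounds on the depth}
For lower bounds we allow much more general circuits. They may use arbitrary one- and two-qubit unitaries, any number of ancillas in $\ket0$, and permutations of the qubits between layers at no cost. Such a circuit $U$ \emph{implements} a logical unitary $g$ if
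$$
U(\ket\psi\ket{0\dots0})=(g\ket\psi)\ket\chi
$$
for all code states $\ket\psi$ and some fixed state $\ket\chi$. Fault tolerance is not required. The circuits of Theorem~\ref{thm:main} belong to this class, because their measurements can be deleted when there are no faults. We call $g$ \emph{non-Pauli} if it is not proportional to a logical Pauli operator.

The bound depends on the following parameter of a classical code.

\begin{definition}
Let $C\subseteq\ff_2^N$ be a linear code and let $\xi\notin C^\perp$. The elements of $\xi+C^\perp$ are the \emph{recovery vectors} of $\xi$. The \emph{fractional availability} $\nu_C(\xi)$ is the least total weight of a function $\omega:[1:N]\to\mathbb R_{\ge0}$ such that $\omega(v):=\sum_{j\in v}\omega(j)\ge1$ for every recovery vector $v$.
\end{definition}

Suppose that a list of $f$ recovery vectors of $\xi$ uses each coordinate at most $s$ times. Summing $\omega$ over the list gives
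\begin{equation}\label{eq:packing}
f\le s\,\nu_C(\xi).
\end{equation}

Let $T$ be a set of left logical qubits, viewed as pairs $(i,h)$ of pivots. Define $\nu(T)$ as the maximum of $\nu_{C_a}(\xi)$ over nonzero $\xi$ supported on the row indices of $T$, and of $\nu_{C_b}(\xi)$ over nonzero $\xi$ supported on its column indices. A nonzero vector supported on pivots is never in the dual code, so this is well defined.

\begin{proposition}\label{prop:lower}
If a circuit of depth $D$ implements a non-Pauli gate $g$ on a set $T$ of $t$ left logical qubits of an HGP code, then
$$
2^D+1\ \ge\ \frac{\min(d_a,d_b)}{4^t\,\nu(T)}.
$$
\end{proposition}

The proof uses group commutators and light cones, as in \cite{JKY}. The additional observation is that an HGP code has many disjoint logical operators which, although inequivalent in general, are all moved by $g$. Because $g$ is targeted, their commutators with $g$ all act within $T$.

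\begin{proof}
As $g$ is non-Pauli, for some $(i,h)\in T$ it fails to commute up to a phase with $\oX_{i,h,L}$ or with $\oZ_{i,h,L}$. We treat the first case. The second follows by exchanging $X$ with $Z$, rows with columns, and $C_a$ with $C_b$.

Let $I=\{i':(i',h)\in T\}$. For $u\in\ff_2^I$ write $\oX^u=\prod_{i'\in I}\oX_{i',h,L}^{u_{i'}}$. The vectors $u$ with $g^\dagger\oX^ug\propto\oX^u$ form a proper subspace $K$. Choose a nonzero $z\in K^\perp$ and put $a=\sum_{i'\in I}z_{i'}a_{i'}$. This is a nonzero word of $C_a$, so $|a|\ge d_a$.

For $p\in\supp a$ consider $x_p=X(e_p\otimes b_h\,|\,0)$. These are logical operators, and they lie in different rows. By \eqref{eq:basis}, the factor of $x_p$ on the logical qubits $T$ is $\oX^u$ with $u=(a_{i'}(p))_{i'\in I}$. Since $z\cdot u=a(p)=1$, we have $u\notin K$. Hence $g^\dagger x_pg\,x_p$ is a non-scalar logical operator that acts only on $T$. Its Pauli expansion contains a non-identity logical Pauli operator $\tau_p$ on $T$.

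Let $U$ be the circuit, and define an operator on the data qubits by
$$
O_p=\bra{0\dots0}U^\dagger x_pU\ket{0\dots0}\;x_p .
$$
Its matrix elements between code states are those of $g^\dagger x_pg\,x_p$. It is supported on the union $L_p$ of $\supp x_p$ and the backward light cone of $\supp x_p$. Expand $O_p$ in physical Pauli operators. Between code states, a term vanishes unless it commutes with all checks, in which case it acts as a logical Pauli operator. Distinct logical Pauli operators are linearly independent, so $\tau_p$ has a representative supported on $L_p$.

Each input qubit influences at most $2^D$ output qubits, and the $x_p$ are disjoint. Hence each data qubit lies in at most $2^D+1$ of the sets $L_p$. By the pigeonhole principle, one non-identity Pauli operator $\tau$ on $T$ has a list of at least $d_a/4^t$ representatives that uses each qubit at most $2^D+1$ times.

Suppose that the $Z$ part of $\tau$ contains $\oZ_{i',h',L}$. Let $\xi\neq0$ be the set of all $h''$ for which it contains $\oZ_{i',h'',L}$. Restrict the $Z$ part of each representative to row $i'$ of the left sector. By \eqref{eq:hgp}, stabilizers restrict to words of $C_b^\perp$, so by \eqref{eq:basis} we obtain recovery vectors of $\xi$ for $C_b$. If $\tau$ has no $Z$ part, restrict the $X$ parts to a column instead, obtaining recovery vectors for $C_a$. In both cases \eqref{eq:packing} gives $d_a/4^t\le(2^D+1)\nu(T)$.
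\end{proof}

\subsubsection{Codes that need logarithmic depth}
Random LDPC codes have very small availability. The following statement is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:random}
For every $\epsilon>0$ and $t\ge1$ there is an infinite family of full-row-rank matrices $H$ with bounded row and column weights such that $C=\ker H$ has parameters $[N,\Theta(N),\Theta(N)]$, and every $\xi$ with $1\le|\xi|\le t$ satisfies $\xi\notin C^\perp$ and $\nu_C(\xi)=O(N^\epsilon)$.
\end{lemma}

\begin{theorem}\label{thm:log}
For every $\epsilon>0$ and $t\ge1$ there is an LDPC family of HGP codes with $k=\Theta(n)$ and $d=\Theta(\sqrt n)$ such that, for large $n$, every circuit that implements a non-Pauli gate on at most $t$ logical qubits has depth at least $(\frac12-\epsilon)\log n$.
\end{theorem}
\begin{proof}
Take $H_a=H_b=H$ from Lemma~\ref{lem:random}. Then $N^2\le n\le2N^2$, and all logical qubits are in the left sector. For any choice of pivots and any $T$ with $|T|\le t$ we have $\nu(T)=O(N^\epsilon)$. Proposition~\ref{prop:lower} gives $D\ge(1-\epsilon)\log N-O(1)=\frac{1-\epsilon}2\log n-O(1)$.
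\end{proof}

Thus the order of the depth in Theorem~\ref{thm:main} cannot be improved, even by giving up fault tolerance.

\subsubsection{Arbitrary good constituent codes}
By Proposition~\ref{prop:lower}, constant-depth targeted gates force availability $\Omega(N)$, which is a form of local decodability. This is incompatible with constant rate. The next lemma is the sampling argument of Katz and Trevisan \cite{KT}, in the form we need.

\begin{lemma}\label{lem:KT}
Let $q\ge1$. If $\xi_1,\dots,\xi_K\in\ff_2^N$ are linearly independent modulo $C^\perp$ and all satisfy $\nu_C(\xi_j)\ge N/q$, then $K\le2N(4q^2/N)^{1/(2q)}$.
\end{lemma}
\begin{proof}
Fix $j$ and take a maximal family of pairwise disjoint recovery vectors of $\xi_j$ of weight at most $2q$. Let $f$ be its size. Give weight $1/(2q)$ to every coordinate, and an extra weight $1$ to the coordinates used by the family. Every recovery vector then has weight $\omega\ge1$. Hence $N/q\le N/(2q)+2qf$, that is, $f\ge N/(4q^2)$.

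Put $\theta=(4q^2/N)^{1/(2q)}$. We may assume $\theta<1$. Form a random set $J$ by including each coordinate independently with probability $\theta$. It contains a recovery vector of $\xi_j$ with probability at least $1-(1-\theta^{2q})^f>1/2$. Recovery vectors of different $\xi_j$ are linearly independent, so this happens for at most $|J|$ indices $j$. Taking expectations gives $K/2\le\theta N$.
\end{proof}

\begin{theorem}\label{thm:loglog}
Consider any family of HGP codes with good constituent codes, LDPC or not. Fix $t$, and let $D=D(n)$ satisfy $2^D=o(\log n)$. Then the fraction of $t$-element sets of left logical qubits on which some non-Pauli gate can be implemented in depth $D$ tends to zero.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:lower}, every such set $T$ has $\nu(T)\ge\max(n_a,n_b)/q$, for some $q=O(2^D)=o(\log n)$ that does not depend on $T$. Let $E_b$ be the span of all nonzero vectors $\xi$ supported on the pivots of $C_b$ with $\nu_{C_b}(\xi)\ge n_b/q$. Define $E_a$ similarly. By Lemma~\ref{lem:KT}, both spaces have dimension $o(\sqrt n)$.

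Choose $(i_1,h_1),\dots,(i_t,h_t)$ independently and uniformly. They are distinct with probability $1-o(1)$. If $\{h_1,\dots,h_t\}$ supports a nonzero vector of $E_b$, then some $e_{h_j}$ lies in the span of $E_b$ and $e_{h_1},\dots,e_{h_{j-1}}$. That span contains at most $\dim E_b+t$ unit vectors. The event therefore has probability at most $t(\dim E_b+t)/k_b=o(1)$. The same holds for the row indices and $E_a$. Outside these two events, $\nu(T)<\max(n_a,n_b)/q$.
\end{proof}

\subsection{Example: toric codes}
The toric code of distance $d$ is the product of two cyclic repetition codes of length $d$. For $P=\oZ$, the graph $G$ is a cycle on the $d$ qubits of a column. If these are labeled in the order $1,d,2,d-1,\dots$, the ends of every edge are at most four lanes apart. The adapter can then be replaced by a single path slice, and each $X$ check acquires at most four edge qubits. Lemma~\ref{lem:benes} is needed for codes whose checks admit no such ordering.

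For the repetition code, every unit vector is a recovery vector of $e_h$, so $\nu=d$ and Proposition~\ref{prop:lower} imposes no restriction. This agrees with the constant-depth gates of \cite{SJ}. Their construction uses many disjoint representatives of a logical operator, and the proof of Proposition~\ref{prop:lower} shows that on HGP codes nearly disjoint representatives are also necessary.

\section{Concluding remarks}\label{sec:conclusion}
For LDPC HGP codes, the worst-case unitary depth of a targeted Clifford gate is $\Theta(\log n)$. This remains so if one also requires no ancillas, sparse intermediate checks, and fault distance $\Omega(d)$. In terms of fault distance, this answers the question left open in \cite{PB}.

Several costs remain. Our circuits touch $O(n)$ qubits of the block, whereas those of \cite{PB} touch $O(\sqrt n)$. The constant $c$ in Theorem~\ref{thm:free} is small, so the ancilla-free result is asymptotic. With noisy readout, Remark~\ref{rem:noisy} uses $O(d)$ measurement rounds per gate. This is the same order as standard surgery, and we claim no advantage in running time over measurement-based schemes, to which our lower bounds also do not apply. Finally, we have not given an efficient decoder or a threshold for random faults.

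It would be interesting to keep the full distance $d$ without ancillas, and to reduce the support to nearly $\sqrt n$. We also do not know whether some HGP code with good constituents admits all targeted gates in depth $o(\log n)$. By Proposition~\ref{prop:lower}, this would require a good classical code in which all pivot coordinates have availability $N^{1-o(1)}$.

\appendix
\section{Proof of Lemma \ref{lem:random}}\label{app:random}
Fix an integer $r\ge\max(12,6t)$ so large that, with $\gamma=1/(1100r^2)$,
$$
\frac{\log30}{\log5r}\le\epsilon\qquad\text{and}\qquad\frac5r\ln\frac e\gamma\le\frac1{32}.
$$
Let $N$ be a large multiple of $r$ and put $M=5N/r$. Take $N$ bits with $5$ sockets each and $M$ checks with $r$ sockets each, and match the sockets uniformly at random. Let $H$ be the $M\times N$ matrix of edge multiplicities modulo 2. Its rows have weight at most $r$, and its columns at most $5$.

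\subsection{Properties of the random graph}
Define the \emph{excess} of a set of vertices on one side as the number of edges leaving it minus the number of its neighbors. We show that with probability $1-o(1)$:
\begin{enumerate}
\item[(P1)] every nonempty set $A$ that contains at most a fraction $\gamma$ of one side has excess less than $2|A|$;
\item[(P2)] $|yH|>\gamma N/4$ for every $y\in\ff_2^M$ with $|y|>\gamma M$.
\end{enumerate}
Properties of this kind are standard (cf.\ \cite{BHR}). We give proofs because we need the same $\gamma$ in both.

For (P1), let the side in question have $K$ vertices of degree $c$, and let $c'$ be the degree on the other side, so that $cc'=5r$. Take a set of $u=\alpha K$ vertices with $\alpha\le\gamma$, and expose its $cu$ edges one by one. Given the past, an edge hits an earlier neighbor with probability at most $c'cu/(cK-cu)\le2c'\alpha$. The excess is the number of such hits. So the probability that some set of size $u$ has excess at least $2u$ is at most
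$$
\binom Ku\binom{cu}{2u}(2c'\alpha)^{2u}\le\Big(\frac{25e^3r^2u}K\Big)^u .
$$
This is at most $2^{-u}$ for $u\le\gamma K$, and it tends to zero for each fixed $u$. Hence the sum over $u$ tends to zero.

For (P2), fix $y$ of weight $\alpha M$ with $\alpha>\gamma$. The bit sockets matched to $y$ form a uniformly random set of $5\alpha N$ out of $5N$. This is the distribution obtained by selecting sockets independently with probability $\alpha$ and conditioning on their number being $5\alpha N$. That value is a mode of the binomial distribution, so the condition has probability at least $1/(5N+1)$.

In the independent model, the entries of $yH$ are independent and equal 1 with probability $(1-(1-2\alpha)^5)/2\ge\alpha/2$. By the Chernoff bound, $|yH|\le\alpha N/4$ then has probability at most $e^{-\alpha N/16}$. There are at most $(e/\alpha)^{\alpha M}\le e^{\alpha N/32}$ vectors $y$ of this weight. Thus (P2) fails with probability at most $M(5N+1)e^{-\gamma N/32}=o(1)$.

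Fix a graph with both properties. Every neighbor of the support $A$ of a nonzero codeword receives at least two edges from $A$. The excess of $A$ is then at least $5|A|/2$, and (P1) forces $|A|>\gamma N$. In the same way, $yH=0$ with $y\ne0$ forces $|y|>\gamma M$, which (P2) excludes. So $H$ has full row rank, and $C$ has dimension $(1-5/r)N$ and distance greater than $\gamma N$.

\subsection{Bounding the availability}
Let $1\le|\xi|\le t$ and put $\lambda=r/6\ge\max(2,t)$. Let $B_j$ be the set of bits within graph distance $2j$ of $\supp\xi$, so that $|B_j|\le t(5r)^j$. For a bit $b$, let $j(b)$ be the least $j$ with $b\in B_j$, or $\infty$ if there is none. Define
$$
\omega(b)=\frac8{\gamma N}+\lambda^{-j(b)}.
$$

We claim that $\omega(v)\ge1$ for every $v=\xi+yH$. In particular $v\neq0$, so $\xi\notin C^\perp$. Suppose instead that $\omega(v)<1$. Then $|v|<\gamma N/8$ and $|v\cap B_j|<\lambda^j$ for all $j$. For large $N$ we get $|yH|\le\gamma N/4$, so $|y|\le\gamma M$ by (P2).

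Let $Y_j$ be the set of checks in $y$ that are adjacent to $B_j$. We show by induction that $|Y_j|\ge\lambda^j$ for all $j$, which is impossible. Since $v$ vanishes on $B_0=\supp\xi$, the vector $yH$ does not, and $|Y_0|\ge1$.

For the inductive step, the $r|Y_j|$ edges leaving $Y_j$ all end in $B_{j+1}$, and all edges from $y$ into $B_{j+1}$ start in $Y_{j+1}$. A bit of $B_{j+1}$ that receives exactly one edge from $y$ lies in $yH=v+\xi$. There are fewer than $\lambda^{j+1}+t\le2\lambda^{j+1}$ such bits. The remaining edges end at bits that receive at least two edges from $Y_{j+1}$. Their number is at most twice the excess of $Y_{j+1}$, hence less than $4|Y_{j+1}|$ by (P1). Therefore
$$
6\lambda^{j+1}\le r|Y_j|<2\lambda^{j+1}+4|Y_{j+1}|,
$$
so $|Y_{j+1}|\ge\lambda^{j+1}$. This proves the claim.

It remains to add up the weights. Let $J=\lfloor\log N/\log5r\rfloor$, so that $N\le(5r)^{J+1}$. Since $5r/\lambda=30$,
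$$
\nu_C(\xi)\le\frac8\gamma+\sum_{j\le J}t\,30^j+N\sum_{j>J}\lambda^{-j}
\le\frac8\gamma+2t\cdot30^J+2\cdot30^{J+1}=O(N^\epsilon).
$$
This completes the proof of Lemma~\ref{lem:random}. \qed

\end{document}
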